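\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the bounded cutoff window\\ on Ramanujan graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nestoridi and Sarnak that the non-backtracking random walk on Ramanujan graphs of logarithmic girth has a bounded cutoff window. The same proof shows that the window is bounded on every Ramanujan graph.
\end{abstract}

\section{Introduction}

Let $p\geq 2$ and let $X$ be a simple $(p+1)$-regular graph with $n$ vertices and girth $g$. The non-backtracking random walk (NBRW) from a vertex $x$ first moves to a uniformly chosen neighbor of $x$. At each later step it chooses uniformly among the $p$ neighbors other than the one it has just left. Its first $t\geq 1$ steps are therefore uniform among $N(t)=(p+1)p^{t-1}$ paths. Write $P^t_x$ for the law of its position at time $t$ and $U$ for the uniform measure on the vertices, and put
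\[
d_x(t)=\tfrac12\Vert P^t_x-U\Vert_1,\qquad d(t)=\max_{x\in X}d_x(t),\qquad
t_{mix}(\varepsilon)=\min\{t\geq 0: d(t)\leq\varepsilon\}.
\]
All times are integers, and all norms are taken with respect to counting measure.

The measure $P^t_x$ is supported on at most $2p^t$ vertices, so
\begin{equation}\label{lower}
d(t)\geq 1-\frac{2p^t}{n}.
\end{equation}
Thus no graph mixes much before time $\log_p n$. A sequence of graphs, with $p$ fixed and $n\to\infty$, has cutoff at $\log_p n$ with a bounded window if
\[
\lim_{c\to\infty}\ \limsup_{n\to\infty}\ \sup_{t\geq \log_p n+c} d(t)=0 .
\]

As in \cite{NS}, we call $X$ Ramanujan if, apart from a simple eigenvalue $p+1$, the spectrum of its adjacency matrix lies in $[-2\sqrt p,2\sqrt p]$. In particular $X$ is connected and not bipartite.

Lubetzky and Sly \cite{LS} obtained a bounded window for random regular graphs. Lubetzky and Peres \cite{LP} proved cutoff at $\log_p n$ for all Ramanujan graphs, with a window $O(\log\log n)$, and deduced cutoff for the simple random walk. Other approaches to the simple random walk are given in \cite{Her,BL,Oz,Alt}. Nestoridi and Sarnak made the window of the NBRW bounded under a condition on the girth, which holds with $\delta=2/3$ for the graphs of \cite{LPS}.

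\begin{theorem}[{\cite[Theorem 1.1]{NS}}]\label{girth}
Let $\delta>0$ and $0<\varepsilon<1$. If $X$ is Ramanujan and $g\geq\delta\log_p n$, then
\begin{equation}\label{NSbound}
t_{mix}(\varepsilon)\leq\Big\lceil \log_p n+2\log_p\varepsilon^{-1}+2\log_p(2+20\delta^{-1})\Big\rceil
\end{equation}
as soon as $n^4\geq(2+20\delta^{-1})/\varepsilon$.
\end{theorem}

\begin{remark}\label{reading}
The rounding, and the requirement that $n$ be large in terms of $\varepsilon$, are implicit in \cite{NS}. The proof there treats $t$ as a real number and needs $t\leq 2\log_p n$, which amounts to the stronger condition $n^{1/2}\geq(2+20\delta^{-1})/\varepsilon$. Section \ref{comments} shows that the statement is false if either convention is dropped.
\end{remark}

We derive Theorem \ref{girth} from an estimate that holds at all times after $\log_p n$ and for any girth.

\begin{theorem}\label{main}
If $X$ is Ramanujan and $t=\log_p n+s$ is an integer with $s\geq 0$, then
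\[
d(t)\leq\Big(2+\frac{2s}{g}\Big)\,p^{-s/2}.
\]
\end{theorem}

Since $g\geq3$ always, the girth condition is not needed for a bounded window. This question was left open in \cite{NS}, and to our knowledge it has not been answered since.

\begin{corollary}\label{all}
For every Ramanujan graph and every $0<\varepsilon<1$,
\[
\log_p n-\log_p\frac{2}{1-\varepsilon}\ \leq\ t_{mix}(\varepsilon)\ \leq\ \Big\lceil\log_p n+3\log_p\frac{6}{\varepsilon}\Big\rceil .
\]
Every sequence of Ramanujan graphs of fixed degree has cutoff at $\log_p n$ with a bounded window.
\end{corollary}

The proof in \cite{NS} bounds $\Vert P^t_x-U\Vert_2$. It writes the walk in terms of Chebyshev polynomials of both kinds, and uses the girth to estimate a spectral sum for the polynomials of the second kind of small degree. It then reaches degree $t$ through the inequality $|\sin km\theta|\leq k|\sin m\theta|$. The same inequality is used for Ramanujan bigraphs of logarithmic girth in \cite[Theorem 4.16]{EFMP}.

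We do not estimate $\Vert P^t_x-U\Vert_2$. We compare the walk at two different times and obtain
\[
d_x(t)\leq p^{-m}d_x(t-2m)+\sqrt{n/p^t}\qquad(2\leq 2m<g,\ \ 2m\leq t).
\]
This takes one trigonometric inequality, Parseval's identity and Cauchy--Schwarz. The theorems follow by iteration, which starts from the trivial bound $d_x\leq1$.

The ingredients are classical. The recurrence in Lemma \ref{rec} is the usual one for non-backtracking paths (see \cite{ABLS}). After rescaling it is the discrete wave equation, and Lemma \ref{trig} is a form of the conservation of energy for that equation (see \cite{AMPS,Pet}). The idea of cutting time into blocks of length comparable to the girth comes from \cite{NS}. Our contribution is the inequality displayed above, in which the error from the earlier time is measured in $\ell^1$.

\section{Preliminaries}

Let $A$ be the adjacency matrix of $X$.

\begin{lemma}\label{rec}
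For every vertex $x$ and every $t\geq1$, we have $AP^t_x=pP^{t+1}_x+P^{t-1}_x$.
\end{lemma}

\begin{proof}
Run the NBRW for $t$ steps and then move to a uniformly chosen neighbor. The resulting vertex has law $AP^t_x/(p+1)$. Independently of the first $t$ steps, the last move reverses the previous one with probability $1/(p+1)$, and the law is then $P^{t-1}_x$. Otherwise it is a step of the NBRW, and the law is $P^{t+1}_x$.
\end{proof}

\begin{lemma}\label{trig}
Let $\theta\in[0,\pi]$, and let $a_0,a_1,\ldots$ be real numbers with $a_{t+1}+a_{t-1}=2a_t\cos\theta$ for $t\geq1$. Then, for $t\geq 2m\geq0$,
\[
(a_t-a_{t-2m})^2\leq 4\,(a_m^2-a_0a_{2m}).
\]
\end{lemma}

\begin{proof}
If $0<\theta<\pi$, then $a_t=r\cos(t\theta+\phi)$ for some real $r$ and $\phi$. The addition formulas give
\[
a_t-a_{t-2m}=-2r\sin(m\theta)\sin\big((t-m)\theta+\phi\big),\qquad
a_m^2-a_0a_{2m}=r^2\sin^2(m\theta),
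\]
and the inequality follows. With $a_0$ and $a_1$ fixed, each $a_t$ is a polynomial in $\cos\theta$, so the inequality extends to $\theta=0,\pi$ by continuity.
\end{proof}

\section{The mixing time}

In this section $X$ is Ramanujan and the starting vertex $x$ is fixed. Set
\[
w_t=p^{t/2}(P^t_x-U).
\]

\subsection{Comparing two times}

\begin{lemma}\label{key}
If $2\leq 2m<g$ and $2m\leq t$, then
\begin{equation}\label{step}
d_x(t)\leq p^{-m}d_x(t-2m)+\sqrt{n/p^t}.
\end{equation}
\end{lemma}

\begin{proof}
Since $AU=(p+1)U$, Lemma \ref{rec} gives
\begin{equation}\label{wave}
w_{t+1}+w_{t-1}=p^{-1/2}Aw_t\qquad(t\geq1).
\end{equation}
Each $w_t$ has sum zero. The functions of sum zero have a real orthonormal basis $f_1,\ldots,f_{n-1}$ with $Af_j=2\sqrt p\cos\theta_j\, f_j$, and $\theta_j\in[0,\pi]$ because $X$ is Ramanujan. By \eqref{wave}, Lemma \ref{trig} applies to each sequence $a_t=\langle w_t,f_j\rangle$. Summing over $j$, we get
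\[
\Vert w_t-w_{t-2m}\Vert_2^2\leq 4\big(\Vert w_m\Vert_2^2-\langle w_0,w_{2m}\rangle\big)
=4p^m\big(\Vert P^m_x\Vert_2^2-P^{2m}_x(x)\big).
\]
The equality holds because $\langle\mu-U,\nu-U\rangle=\langle\mu,\nu\rangle-1/n$ for probability measures $\mu$ and $\nu$, and the two terms $1/n$ cancel.

As $2m<g$, the non-backtracking paths of length $m$ from $x$ have distinct endpoints. Hence $\Vert P^m_x\Vert_2^2=1/N(m)\leq p^{-m}$, and so
\begin{equation}\label{increment}
\Vert w_t-w_{t-2m}\Vert_2\leq2 .
\end{equation}
By the definition of $w_t$,
\[
P^t_x-U=p^{-m}(P^{t-2m}_x-U)+p^{-t/2}(w_t-w_{t-2m}).
\]
Take $\ell^1$ norms and divide by $2$. Cauchy--Schwarz and \eqref{increment} give $\Vert w_t-w_{t-2m}\Vert_1\leq2\sqrt n$, which proves \eqref{step}.
\end{proof}

\begin{remark}
For fixed $\varepsilon$ and $n\to\infty$, one application of \eqref{step} already gives \eqref{NSbound}. Choose $m$ with $p^{-m}\leq\varepsilon/2$ and take $t=\lceil\log_p n+2\log_p(2/\varepsilon)\rceil$. Then $d(t)\leq\varepsilon$ as soon as $g$ and $t$ exceed $2m$. So in this regime the term $20\delta^{-1}$ can be deleted, and only $g\to\infty$ is needed.
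\end{remark}

\subsection{The bounded window}

\begin{proof}[Proof of Theorem \ref{main}]
Put $D(t)=d_x(t)\sqrt{p^t/n}$ and $h=\lfloor(g-1)/2\rfloor$. Since $g\geq3$, we have $h\geq g/4$. Lemma \ref{key} says that
\[
D(t)\leq D(t-2m)+1\qquad(1\leq m\leq h,\ \ 2m\leq t).
\]
Let $t=\log_p n+s$ and $t_0=t-2\lceil s/2\rceil$. As $\log_p n>1$, the integer $t_0$ lies in $[0,\log_p n]$, and so $D(t_0)\leq1$. We can descend from $t$ to $t_0$ in $\lceil s/(2h)\rceil$ steps, each of even length at most $2h$. Therefore
\[
p^{s/2}d_x(t)=D(t)\leq1+\Big\lceil\frac{s}{2h}\Big\rceil\leq2+\frac{2s}{g}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{girth}]
Let $C=2+20\delta^{-1}$, and write the right side of \eqref{NSbound} as $t=\log_p n+s$. Since $C/\varepsilon\leq n^4$,
\[
0<2\log_p(C/\varepsilon)\leq s\leq8\log_p n+1\leq10\log_p n .
\]
Thus $2s/g\leq20\delta^{-1}$, and Theorem \ref{main} gives $d(t)\leq Cp^{-s/2}\leq\varepsilon$.
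\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
The lower bound follows from \eqref{lower}. For the upper bound, $g\geq3$ and the inequality $v\leq2^v$ give
\[
2+\frac{2s}{g}\leq4\Big(\frac12+\frac s6\Big)\leq4\sqrt2\cdot2^{s/6}\leq6\,p^{s/6}.
\]
By Theorem \ref{main}, $d(t)\leq6p^{-s/3}$ for every integer $t=\log_p n+s$ with $s\geq0$. This gives both the upper bound and the bounded window.
\end{proof}

\section{Comments on the estimates}\label{comments}

The proofs above are complete, and nothing in them depends on this section. We first justify Remark \ref{reading}, and then compare our argument with the variance bound of \cite{NS}.

For a given graph, \eqref{NSbound} can fail as $\varepsilon\to0$. Let $X$ be the Cartesian product of the complete graphs on $8$ and $4$ vertices. Here $p=9$ and the eigenvalues are $10,6,2,-2$, so $X$ is Ramanujan. It satisfies the girth condition with $\delta=1$. Choose $f$ and $x$ with $Af=6f$ and $f(x)=\max|f|=1$. By \eqref{wave}, the sequence $\langle w_t,f\rangle$ is an arithmetic progression, and its first two terms are $1$ and $9/5$. Hence
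\[
d(t)\geq\tfrac12\langle P^t_x-U,f\rangle=\tfrac12\Big(1+\frac{4t}{5}\Big)p^{-t/2}\qquad(t\geq0).
\]
It follows that $t_{mix}(\varepsilon)-2\log_p\varepsilon^{-1}\to\infty$ as $\varepsilon\to0$. This example also shows that the linear growth in $s$ in Theorem \ref{main} cannot be removed in general.

The rounding in \eqref{NSbound} is needed when $p$ is large. Take $\delta=2/3$, $\varepsilon=1/2$ and a prime $p>64^4$ with $p\equiv1\pmod 4$. Suppose that the fractional part of $\log_p n$ lies in $[1/4,1/2]$. By the prime number theorem for progressions, this happens for infinitely many of the non-bipartite graphs of \cite{LPS}. Then \eqref{lower} gives $t_{mix}(1/2)\geq\lfloor\log_p n\rfloor+1$, which exceeds the unrounded bound $\log_p n+2\log_p64$.

Finally, \eqref{increment} also gives an $\ell^2$ estimate. We have $\Vert w_0\Vert_2,\Vert w_1\Vert_2\leq1$, so descending from $t$ all the way to time $0$ or $1$ yields
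\[
\Vert P^t_x-U\Vert_2\leq\Big(3+\frac{4t}{g}\Big)p^{-t/2}.
\]
For $t\leq2\log_p n$ and $g\geq\delta\log_p n$, this is the variance bound of \cite[Lemma 4.4]{NS} up to an absolute constant. This descent takes about $t/g$ steps, which is why the $\ell^2$ method asks for logarithmic girth. In total variation the descent can stop at time $\log_p n$, and it takes only about $s/g$ steps.

\begin{thebibliography}{99}

\bibitem{ABLS} N.~Alon, I.~Benjamini, E.~Lubetzky and S.~Sodin. Non-backtracking random walks mix faster. \emph{Commun. Contemp. Math.} 9 (2007), 585--603.

\bibitem{Alt} D.~J.~Altschuler. Long-range expanders: construction and cutoff. arXiv:2609.14945.

\bibitem{AMPS} J.-P.~Anker, P.~Martinot, E.~Pedon and A.~G.~Setti. The shifted wave equation on Damek--Ricci spaces and on homogeneous trees. arXiv:1206.1396.

\bibitem{BL} C.~Bordenave and H.~Lacoin. Cutoff at the entropic time for random walks on covered expander graphs. arXiv:1812.06769.

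\bibitem{EFMP} S.~Evra, B.~Feigon, K.~Maurischat and O.~Parzanchevski. Ramanujan bigraphs. arXiv:2312.06507.

\bibitem{Her} J.~Hermon. Cutoff for Ramanujan graphs via degree inflation. \emph{Electron. Commun. Probab.} 22 (2017), no.~45.

\bibitem{LP} E.~Lubetzky and Y.~Peres. Cutoff on all Ramanujan graphs. \emph{Geom. Funct. Anal.} 26 (2016), 1190--1216.

\bibitem{LS} E.~Lubetzky and A.~Sly. Cutoff phenomena for random walks on random regular graphs. \emph{Duke Math. J.} 153 (2010), 475--510.

\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak. Ramanujan graphs. \emph{Combinatorica} 8 (1988), 261--277.

\bibitem{NS} E.~Nestoridi and P.~Sarnak. Bounded cutoff window for the non-backtracking random walk on Ramanujan graphs. \emph{Combinatorica} 43 (2023), 367--384. Statements and numbering are quoted from arXiv:2103.15176.

\bibitem{Oz} N.~Ozawa. An entropic proof of cutoff on Ramanujan graphs. arXiv:2009.00837.

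\bibitem{Pet} C.~Peterson. The discrete wave equation with applications to scattering theory and quantum chaos. arXiv:2512.03015.

\end{thebibliography}

\end{document}
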